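# A short proof of Matui's AH conjecture for graph groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyland and Ortega proved Matui's AH conjecture for graph groupoids. Li later proved it for minimal ample groupoids with comparison, using algebraic K-theory spectra and homological stability. We give a short proof of the Nyland–Ortega theorem directly from the definition of $H_1$. It applies to every effective, minimal, purely infinite Hausdorff groupoid on a Cantor space, and shows that each element of index zero is a product of at most seven transpositions. A further elementary argument covers groupoids with comparison.

## 1. Introduction

Let $G$ be an effective minimal ample Hausdorff groupoid whose unit space $X$ is a Cantor space. Let $[[G]]$ be its topological full group and $I\colon[[G]]\to H_1(G)$ the index map. Matui's AH conjecture [M16, Conjecture 2.9] says that the sequence

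$$
H_0(G)\otimes\mathbb Z/2\xrightarrow{\ j\ }[[G]]_{\rm ab}\xrightarrow{\ I_{\rm ab}\ }H_1(G)\longrightarrow 0
\tag{AH}
$$

is exact. The groupoid has *Property TR* if $\ker I$ is generated by transpositions.

A nonempty countable directed graph $E$ satisfies the *AH criteria* if:

- it has finitely many vertices and no sinks;
- every cycle has an exit;
- it is cofinal, that is, every vertex can reach some vertex of each infinite path;
- every vertex can reach every infinite emitter.

These are exactly the graphs whose groupoid $G_E$ satisfies the hypotheses of the conjecture [NO, §4.2].

**Theorem A** (Nyland–Ortega). *Let $E$ satisfy the AH criteria and let $Y$ be a nonempty clopen subset of the unit space of $G_E$. Then $G_E|_Y$ has Property TR, and (AH) is exact for it. The same holds for every effective ample Hausdorff groupoid with compact unit space that is Kakutani equivalent to $G_E$.*

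### Known proofs

Matui [M15] treated strongly connected finite graphs using Perron–Frobenius theory. Nyland and Ortega [NO, Theorem 9.4 and Corollary 9.5] added infinite emitters. They use two long exact sequences, cancellation in AF groupoids, moves on graphs and an explicit construction of transpositions. They also rely on Matui's finite case and on his reduction of (AH) to Property TR [M16, Theorem 4.4].

The strongest known result is due to Li [L, Corollary E]. It gives (AH) for all minimal ample groupoids with comparison and no isolated units. His proof identifies groupoid homology with the homology of an algebraic K-theory spectrum. It then uses group completion, homological stability and the Atiyah–Hirzebruch spectral sequence. Related machinery for scissors automorphism groups is developed in [KLMMS]. Recent work such as [M26] obtains (AH) from Li's theorem.

### What is new

Our contribution is an elementary proof that uses none of these tools and treats finite and infinite graphs together.

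A *copy* of a clopen set $A$ is the range of a compact open bisection with source $A$. We use the graph only to check the following condition.

> **(PI)** For every $n$, every nonempty clopen subset of $X$ contains $n$ disjoint copies of $X$.

This is a reformulation of "minimal and purely infinite"; compare [M15, Proposition 4.11].

**Theorem B.** *Let $G$ be an effective ample Hausdorff groupoid with nonempty compact unit space, satisfying (PI). Then $I$ is surjective, and every element of $\ker I$ is a product of at most seven transpositions. Consequently (AH) is exact.*

Without the bound, Theorem B is known from the work of Matui and Li. I have not seen a uniform bound in the literature.

The idea is to work in $X\times\mathbb N$. There, a bisection is determined by its 1-chain in $G$, up to relabelling the second coordinate. Each defining relation of $H_1(G)$ is the chain of a 3-cycle minus the chain of a transposition. These two facts factor any element of index zero into transpositions of $X\times\mathbb N$. Condition (PI) then moves the factorization back into $X$.

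Sections 2–5 contain the whole proof of Theorems A and B, including the construction of $j$. Section 6 is not needed for them. It shows that the method also gives (AH) and Property TR under comparison. We do not reprove Li's results on higher homology, or treat his non-Hausdorff and non-effective cases.

**Borrowed ideas.** Passing to $X\times\mathbb N$ is the usual stabilization of K-theory and is central in [L]. The surjectivity argument is essentially Matui's [M15, Theorem 5.2]. The device of freeing a clopen set with one transposition is also from [M15]. Lemma 4 is due to Nekrashevych [N, §7]. The new step is the proof of Proposition 3(b).

## 2. Definitions

Throughout, $G$ is an ample Hausdorff groupoid with nonempty compact unit space $X$. A *bisection* always means a compact open bisection. We write $U\colon A\to B$ when $s(U)=A$ and $r(U)=B$. A compact open set of units is itself a bisection, the identity of that set.

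### Homology

The group $C_c(G,\mathbb Z)$ is spanned by the functions $1_U$ with $U$ a bisection, and $\partial 1_U=1_{s(U)}-1_{r(U)}$. The group $H_0(G)$ is $C(X,\mathbb Z)/\operatorname{im}\partial$.

Every compact open subset of $G^{(2)}$ is a finite disjoint union of sets $(U\times V)\cap G^{(2)}$, where $U,V$ are bisections with $s(U)=r(V)$. So $H_1(G)$ is $\ker\partial$ modulo the span of the elements

$$
1_U+1_V-1_{UV},\qquad s(U)=r(V). \tag{1}
$$

Write $\equiv$ for congruence modulo this span. Taking $U=V=A\subseteq X$ gives $1_A\equiv0$. Taking $V=U^{-1}$ then gives $1_{U^{-1}}\equiv-1_U$.

### Levels and shadows

Let $\widetilde G=G\times\mathbb N\times\mathbb N$, with product $(\gamma,a,b)(\eta,b,c)=(\gamma\eta,a,c)$. Its unit space is $\widetilde X=X\times\mathbb N$, and we call $X\times\{a\}$ the *level* $a$. We identify $X$ with level $1$, and $G$ with the restriction of $\widetilde G$ to that level.

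For a bisection $U$ of $G$, put $U[a,b]=U\times\{(a,b)\}$. This bisection runs from level $b$ to level $a$. Every bisection $W$ of $\widetilde G$ is a finite disjoint union $\bigsqcup_kU_k[a_k,b_k]$. Its *shadow* is

$$
\operatorname{sh}(W)=\sum_k1_{U_k}\in C_c(G,\mathbb Z),
$$

the function that counts the arrows of $W$ above each arrow of $G$. Cutting bisections into pieces that run between single levels, and using (1), we get

$$
\begin{aligned}
\partial\operatorname{sh}(W)&=\operatorname{sh}(s(W))-\operatorname{sh}(r(W)),\\
\operatorname{sh}(WW')&\equiv\operatorname{sh}(W)+\operatorname{sh}(W')\qquad\text{if }s(W)=r(W').
\end{aligned}
\tag{2}
$$

A bisection is *vertical* if it lies in $X\times\mathbb N\times\mathbb N$, so that it changes only the level. If $P$ is vertical and $s(P)=r(W)$, then $\operatorname{sh}(PW)=\operatorname{sh}(W)$.

### Permutations and transpositions

Let $A\subseteq\widetilde X$ be compact open. A *permutation of $A$* is a bisection $A\to A$. These form a group $F(A)$, and $[[G]]=F(X)$. For effective $G$ this agrees with the definition by homeomorphisms. If $A\subseteq B$, extension by the identity embeds $F(A)$ in $F(B)$.

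Call a bisection $U$ *displacing* if $s(U)\cap r(U)=\emptyset$. If also $s(U)\cup r(U)\subseteq A$, it defines the *transposition*

$$
\tau_U=U\sqcup U^{-1}\sqcup\bigl(A\setminus(s(U)\cup r(U))\bigr)\in F(A).
$$

We allow $U=\emptyset$. Let $S(A)$ be the subgroup generated by the transpositions.

A union of transpositions of finitely many disjoint sets is a transposition. Conjugation by a bisection $T\colon A\to A'$ is an isomorphism $F(A)\to F(A')$ that sends $\tau_U$ to $\tau_{TUT^{-1}}$. In particular, $S(A)$ is normal in $F(A)$.

By (2), the formula $I(g)=[\operatorname{sh}(g)]$ defines a homomorphism $F(A)\to H_1(G)$. For $A=X$ it is the index map. Since $\operatorname{sh}(T^{-1})\equiv-\operatorname{sh}(T)$ and sets of units have shadow $\equiv0$, the map $I$ kills transpositions. For the same reasons it is unchanged by conjugation and by extension by the identity.

## 3. The argument in $X\times\mathbb N$

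This section needs no further hypothesis on $G$.

**Lemma 1.** *If bisections $W,W'$ of $\widetilde G$ have the same shadow, then $W'=QWP^{-1}$ for some vertical bisections $P\colon s(W)\to s(W')$ and $Q\colon r(W)\to r(W')$.*

*Proof.* Write $W$ and $W'$ as finite disjoint unions of pieces $U[a,b]$. Cut the finitely many sets $U\subseteq G$ that occur along one another, so that any two are equal or disjoint. Since the shadows agree, each nonempty $U$ now occurs equally often in $W$ and in $W'$. Pairing the occurrences gives

$$
W=\bigsqcup_kU_k[a_k,b_k],\qquad W'=\bigsqcup_kU_k[c_k,d_k].
$$

Put

$$
P=\bigsqcup_ks(U_k)[d_k,b_k],\qquad Q=\bigsqcup_kr(U_k)[c_k,a_k].
$$

The sets $s(U_k)\times\{b_k\}$ partition $s(W)$, and the sets $s(U_k)\times\{d_k\}$ partition $s(W')$. Hence $P$ is a bisection $s(W)\to s(W')$. Likewise $Q$ is a bisection $r(W)\to r(W')$. The identity $W'=QWP^{-1}$ holds on each piece. ∎

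Call a permutation of $A$ *short* if it is a product of two transpositions of $A$. Inverses, conjugates and finite disjoint unions of short permutations are short.

**Lemma 2.** *Every vertical permutation is short.*

*Proof.* Over each piece of a finite clopen partition of $X$, a vertical permutation acts as one fixed permutation of a finite set of levels. Every permutation of a finite set is a product of two involutions (allowing the identity), because a cyclic rotation is a product of two reflections. So a vertical permutation is a product of two vertical involutions. A vertical involution equals $\tau_U$, where $U$ is the set of its arrows that increase the level. ∎

**Proposition 3.**

(a) *Every class in $H_1(G)$ is $I(g)$ for some compact open $A\subseteq\widetilde X$ and some $g\in F(A)$.*

(b) *If $g\in F(A)$ and $I(g)=0$, then $g$ is a product of six transpositions in $F(B)$ for some compact open $B\supseteq A$.*

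*Proof.* (a) Since $-1_U\equiv1_{U^{-1}}$, the class is represented by a cycle of the form $f=\sum_{k=1}^n1_{U_k}$. The bisection $W=\bigsqcup_kU_k[k,k]$ has shadow $f$. As $\partial f=0$, the sets $r(W)$ and $s(W)$ have the same shadow. Lemma 1, applied to these two sets, gives a vertical bisection $P\colon r(W)\to s(W)$. Then $PW$ is a permutation of $s(W)$ with shadow $f$.

(b) Given bisections $U,V$ of $G$ with $s(U)=r(V)$, and distinct levels $a,b,c,d,e$, consider

$$
\begin{aligned}
\Delta&=V[b,a]\ \sqcup\ U[c,b]\ \sqcup\ (UV)^{-1}[a,c],\\
\Sigma&=(UV)[e,d]\ \sqcup\ (UV)^{-1}[d,e].
\end{aligned}
$$

Each is a short permutation of its source: $\Delta=\tau_{V[b,a]}\,\tau_{U[c,b]}$, and $\Sigma$ is a transposition. Moreover

$$
\operatorname{sh}(\Delta)-\operatorname{sh}(\Sigma)=1_U+1_V-1_{UV}.
$$

Since $I(g)=0$, the function $\operatorname{sh}(g)$ is therefore a finite sum of terms $\pm(\operatorname{sh}(\Delta)-\operatorname{sh}(\Sigma))$. Use separate levels for each term, all disjoint from $A$, and move the shadows with a minus sign to the other side. This gives

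$$
\operatorname{sh}(g\sqcup y)=\operatorname{sh}(z),
$$

where $y$ and $z$ are disjoint unions of permutations of the forms $\Delta$ and $\Sigma$. In particular, $y$ and $z$ are short.

Put $B=A\sqcup s(y)$. By Lemma 1, there are vertical bisections $P,Q\colon s(z)\to B$ with $g\sqcup y=QzP^{-1}$. In $F(B)$ we have $g\sqcup y=gy$, and so

$$
g=(QP^{-1})\cdot(PzP^{-1})\cdot y^{-1}.
$$

The first factor is short by Lemma 2. The other two are short because $z$ and $y$ are. ∎

## 4. Proof of Theorem B

A compact subset of $\widetilde X$ meets only finitely many levels. So by (PI), every nonempty clopen subset of $X$ contains a copy of every compact open subset of $\widetilde X$.

**Surjectivity.** By Proposition 3(a), any class in $H_1(G)$ is $I(g)$ for some $g\in F(A)$. Choose a bisection $T$ with source $A$ and range in $X$. Then $TgT^{-1}$, extended by the identity, is an element of $[[G]]$ with the same index.

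**The kernel.** Let $1\ne g\in[[G]]$ have index zero. Since $G$ is effective, $g$ moves a point. Hence its restriction $U=gC$ to some nonempty clopen set $C$ is displacing. The element $h=\tau_Ug$ is the identity on $C$. Thus $h\in F(A)$, where $A=X\setminus C$, and $I(h)=0$.

By Proposition 3(b), $h$ is a product of six transpositions in $F(B)$ for some $B\supseteq A$. Choose a bisection $T_0$ with source $B\setminus A$ and range in $C$. Then $T=A\sqcup T_0$ is a bisection with source $B$ and range in $X$. Conjugation by $T$ leaves $h$ unchanged, because $T$ is the identity on $A$. It carries the six transpositions to transpositions in $F(r(T))\subseteq[[G]]$. Therefore $g=\tau_Uh$ is a product of seven transpositions in $[[G]]$.

We have shown that $I$ is onto and that $\ker I=S(X)$. So $I_{\rm ab}$ is onto, and its kernel is the image of $S(X)$ in $[[G]]_{\rm ab}$. Condition (PI) makes all orbits infinite, so the following lemma identifies this kernel with $\operatorname{im}j$ and completes the proof of Theorem B. The lemma is the usual definition of $j$, proved here for completeness.

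**Lemma 4.** *If all orbits of $G$ are infinite, there is a unique homomorphism $j\colon H_0(G)\otimes\mathbb Z/2\to[[G]]_{\rm ab}$ such that $j([1_{s(U)}]\otimes1)=[\tau_U]$ for every displacing bisection $U$ of $G$. Its image is the image of $S(X)$.*

*Proof.* Let $U,V$ be displacing bisections with the same source. We claim that $[\tau_U]=[\tau_V]$. A partition $U=U_1\sqcup U_2$ gives $\tau_U=\tau_{U_1}\tau_{U_2}$, so we may cut the source into small pieces. Since orbits are infinite, we may then assume that some displacing $W$ has the same source and has range disjoint from $r(U)\cup r(V)$. Conjugation by $\tau_{WU^{-1}}$ takes $\tau_U$ to $\tau_W$, and likewise for $V$. This proves the claim.

Thus $t(1_{s(U)})=[\tau_U]$ is well defined and finitely additive on the sources of displacing bisections. These sets cover $X$ and are closed under taking clopen subsets. So $t$ extends uniquely to a homomorphism $C(X,\mathbb Z)\to[[G]]_{\rm ab}$. Its image is generated by the classes $[\tau_U]$, and $2t=0$.

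For displacing $U$ we have $t(1_{s(U)})=t(1_{r(U)})$, since $\tau_U=\tau_{U^{-1}}$. Any bisection is locally a product of two displacing ones, by passing through another point of the orbit. So the equality holds for all bisections, and $t$ factors through $H_0(G)\otimes\mathbb Z/2$. ∎

## 5. Proof of Theorem A

We recall the standard description of $G_E$; see [BCW, §2]. Its unit space $\partial E$ consists of the infinite paths together with the finite paths that end at a sink or an infinite emitter. For a finite path $\mu$, the cylinder $Z(\mu)$ is the set of elements of $\partial E$ that begin with $\mu$. The sets

$$
Z(\mu)\setminus\bigcup_{f\in D}Z(\mu f),
$$

with $D$ a finite set of edges leaving the endpoint of $\mu$, form a basis of compact open sets. If $\mu$ and $\nu$ end at the same vertex, replacing the prefix $\nu$ by $\mu$ gives a bisection $Z(\nu)\to Z(\mu)$.

The groupoid $G_E$ is ample and Hausdorff. Its unit space is compact when $E$ has finitely many vertices, and it is effective when every cycle has an exit. It therefore suffices to verify (PI).

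Call a clopen set $Z\subseteq X$ *full* if it meets every orbit. By compactness, $X$ then splits into finitely many clopen pieces, each with a copy inside $Z$. This gives a test for (PI):

> $(*)$ If $Z$ is full and every nonempty clopen set contains arbitrarily many disjoint copies of $Z$, then (PI) holds.

**The groupoid $G_E$.** Since $E$ has finitely many vertices and no sinks, it has a cycle $\alpha$, and $\alpha$ has an exit $e$. Rotate $\alpha$ so that it starts at the initial vertex $v$ of $e$, with first edge different from $e$. Cofinality, applied to the infinite path $\alpha\alpha\cdots$, shows that every vertex can reach $v$. In particular, $e$ is the first edge of a closed path $\beta$ at $v$.

The set $Z(v)$ is full. Indeed, every $x\in\partial E$ visits a vertex that can be reached from $v$. For infinite $x$ this is cofinality, and a finite $x$ ends at an infinite emitter. Replacing a prefix therefore moves $x$ into $Z(v)$.

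Every nonempty basic set $Z(\mu)\setminus\bigcup_{f\in D}Z(\mu f)$ contains a cylinder $Z(\mu f')$ with $f'\notin D$. This is clear if it contains a path longer than $\mu$. Otherwise it contains $\mu$, which then ends at an infinite emitter, and again such an edge $f'$ exists. Extending the path to $v$, we see that every nonempty open set contains some $Z(\lambda)$ with $\lambda$ ending at $v$. It then contains the sets

$$
Z(\lambda\alpha^k\beta),\qquad k=0,1,2,\dots
$$

These are copies of $Z(v)$. They are pairwise disjoint because $\alpha$ and $\beta$ have different first edges. By $(*)$, $G_E$ satisfies (PI).

**Restrictions and Kakutani equivalence.** Condition (PI) clearly passes from $G$ to $G|_Y$ for nonempty clopen $Y$. Conversely, suppose that $Y$ is full and $G|_Y$ satisfies (PI). Every nonempty clopen subset of $X$ contains a copy of a nonempty clopen subset of $Y$, and hence arbitrarily many disjoint copies of $Y$. By $(*)$, $G$ satisfies (PI).

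Two groupoids are Kakutani equivalent when they have isomorphic restrictions to full clopen sets. So every groupoid in Theorem A satisfies (PI), and Theorem B applies. ∎

## 6. A complement: groupoids with comparison

The groupoid $G$ has *comparison* if, for nonempty clopen sets $A,B\subseteq X$, the set $B$ contains a copy of $A$ whenever $m(A)<m(B)$ for all invariant probability measures $m$. The exactness of (AH) in the next theorem is due to Li [L]. Our proof combines Proposition 3 with a direct stability argument, in the spirit of the classical ones for $K_1$.

**Theorem C.** *Let $G$ be an effective minimal ample Hausdorff groupoid with comparison whose unit space is a Cantor space. Then $G$ has Property TR and (AH) is exact.*

*Proof.* If there is no invariant probability measure, comparison gives (PI) and Theorem B applies. So assume there is one. Extend each invariant probability measure $m$ to $\widetilde X$ by putting a copy of it on every level.

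Call a compact open set $C\subseteq\widetilde X$ *small* if it lies in one level and $m(C)\le1/5$ for all $m$. Orbits are dense, hence infinite, so each point has a clopen neighbourhood with five disjoint copies in its level. Thus every compact open set is a finite disjoint union of small sets.

**Claim.** *If $A\supseteq X$ is compact open and $B=A\sqcup C$ with $C$ small, then the natural map $F(A)/S(A)\to F(B)/S(B)$ is an isomorphism.*

We use comparison in one way only. Given three compact open sets, each of measure at most $1/5$ for all $m$, there is a bisection with source $C$ whose range lies in $X$ and avoids all three. This holds because the rest of $X$ has measure at least $2/5$.

For $g\in F(B)$, call a bisection $T$ with source $C$ *admissible* if $T$ and $gT$ both have range in $A$. Such a $T$ exists: choose its range in $X$, avoiding $g^{-1}(C)$. Put

$$
\rho_T(g)=\tau_{gT}\,g\,\tau_T .
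$$

On $C$ this equals $(gT)^{-1}gT$, the identity. So $\rho_T(g)$ lies in $F(A)$. It is congruent to $g$ modulo $S(B)$, which proves surjectivity. For injectivity, we show in four steps that $\rho(g)=\rho_T(g)S(A)$ induces a left inverse.

1. *$\rho(g)$ does not depend on $T$.* Let $T,T'$ be admissible, at first with disjoint ranges. Put $\theta=\tau_{T'T^{-1}}$ and $\theta'=g\theta g^{-1}$. Both are transpositions of $A$. We have $\tau_{T'}=\theta\tau_T\theta$ and $\tau_{gT'}=\theta'\tau_{gT}\theta'$. Since $\theta'g\theta=g$, it follows that $\rho_{T'}(g)=\theta'\rho_T(g)\theta$. In general, compare $T$ and $T'$ with a third bisection whose range avoids $g^{-1}(C)$, $r(T)$ and $r(T')$.

2. *$\rho$ is a homomorphism.* Given $g,h\in F(B)$, choose $T$ with range avoiding $h^{-1}(C)$ and $(gh)^{-1}(C)$. Then $T$ is admissible for $h$ and for $gh$, and $hT$ is admissible for $g$. We get $\rho_{hT}(g)\rho_T(h)=\rho_T(gh)$.

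3. *$\rho(g)=gS(A)$ for $g\in F(A)$.* Here $\tau_{gT}=g\tau_Tg^{-1}$, so $\rho_T(g)=g$.

4. *$\rho$ kills $S(B)$.* The group $S(B)$ is generated by the $\tau_U$ with $s(U)$ small. For such $U$, choose $T$ with range avoiding $s(U)$ and $r(U)$. Then $\tau_UT=T$, so $\rho_T(\tau_U)=\tau_T\tau_U\tau_T$. This is a transposition that is the identity on $C$, so it lies in $S(A)$.

This proves the claim.

Adding one small set at a time, we find that $F(X)/S(X)\to F(B)/S(B)$ is an isomorphism for every compact open $B\supseteq X$. It is compatible with $I$. Proposition 3(a) now shows that $I\colon[[G]]\to H_1(G)$ is onto, and Proposition 3(b) shows that its kernel is $S(X)$. Lemma 4 gives the exactness of (AH). ∎
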